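\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\zl}{\underline{z}}
\newcommand{\zu}{\overline{z}}

\begin{document}
\title{Feasible Search Behavior with Arbitrary Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An agent searches among heterogeneous options and observes a signal about each one she inspects. \citet{SS} assume that rewards share a two-point support and that the ranges of reservation values intersect. They show that the inspection probabilities generated by all information structures form a polytope, and that one information structure generates all of them. We drop both hypotheses. For arbitrary priors and costs with a unique best option under no information, such an information structure exists if and only if an overlap condition and one closed-form inequality hold. The conditions remain sufficient under ties. They hold for a wide class of priors when costs are small, and fail in large markets as simple as uniform rewards with two cost levels. In the two-point model we find the exact range of the result, ties included. Outside that range the feasible set is never convex, and maximizing a linear function over it is NP-hard.

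\medskip\noindent\textbf{Keywords:} Ordered search, information design, Pandora's problem.
\end{abstract}

\section{Introduction}\label{sec:intro}

What a searcher expects to learn from an option determines when she inspects it. What she actually learns determines whether she inspects anything else. An analyst who does not know the information structure, or a platform that can choose it, therefore needs to know which inspection probabilities can arise at all.

\citet{SS} pose this question in the ordered search model of \citet{W}. They show that the feasible inspection probabilities form a polytope with explicit vertices. Moreover, a single information structure, which minimizes the searcher's payoff, generates the entire polytope. We call an information structure that generates every feasible behavior \textit{universal}. Their theorem has two hypotheses. All rewards take the same two values, and some number is a possible reservation value of every option. They allow other priors only when mean reward net of search cost is the same for all options.

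This paper determines how far the theorem extends without these hypotheses. Theorem \ref{thm:main} allows arbitrary priors and costs. It constructs an information structure with three signals per option that is universal whenever any information structure is. When one option is strictly best under no information, universality is equivalent to an overlap condition together with a single inequality, which can be checked after sorting the options. The inequality says that one particular small perturbation does not prolong search. The main step of the proof shows that this local test excludes all other information structures, however distant. Under the intersection hypothesis of \citet{SS}, failure of universality also means failure of convexity.

The test has positive and negative consequences. Their conclusion holds for any two options. It holds for bounded priors when search is cheap, provided each reward can exceed every prior mean. But take any common atomless prior, one cheap option and sufficiently many dearer ones. Then the conclusion fails, even though the ranges of reservation values intersect.

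Section \ref{sec:ext} returns to two-point rewards and removes the intersection hypothesis. Theorem \ref{thm:binary} shows that the conclusion survives in exactly one further case, and that in all remaining cases the feasible set is not convex. Theorem \ref{thm:hard} shows that one option violating the hypothesis is enough to turn linear information design from a sorting problem into an NP-hard problem.

One case is not settled in closed form. If priors are general and several options tie for best under no information, we prove that our conditions are sufficient, but not that they are necessary.

\subsection{Related Literature}

The closest work is \citet{SS}. The question, the form of the vertices, and the idea of a three-point distribution that makes the searcher indifferent over all orders are theirs. Our Lemma \ref{lem:one} extends their bounds on continuation probabilities to general priors. Their upper bound is proved by successively transforming an optimal information structure. Ours compares each prior with a tangent line, which is what delivers an exact condition.

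More broadly, the paper concerns predictions that are robust to information \citep{BM} and information design \citep{KG} in search. \citet{DH} and \citet{MMP} study random search. \citet{AW} and \citet{Ding} study sellers who compete through disclosure in Pandora's problem, and \citet{Du} study information provided before inspection. These papers do not characterize the set of inspection probabilities. Describing feasible posterior means by integrated quantiles is standard; see \citet{KMS}.

For a fixed information structure, we describe behavior by one pair of inequalities for each set of options. This is the polymatroid method of \citet{Ed}, familiar from reduced-form auctions \citep{Bo} and queueing \citep{SY}. \citet{Co} study the related problem of mixing over orders of tests, and \citet{AC} use a similar argument to implement random search orders under regret minimization. Finally, \citet{FLL} reduce \textsc{Partition} to the searcher's own problem when inspection is optional. In our model the searcher's problem is easy, and the difficulty lies with the designer.

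Section \ref{sec:model} sets up the model and Section \ref{sec:main} states the main theorem. Section \ref{sec:ext} treats two-point rewards, and Section \ref{sec:conc} concludes. The proofs are in the appendices.

\section{Model}\label{sec:model}

Let $N$ be a set of $n\ge2$ boxes. Box $i$ holds a reward $x_i$ with finite mean $\mu_i$, and opening it costs $c_i>0$. Opening reveals a signal about $x_i$. Rewards and signals are independent across boxes. Let $y_i$ be the posterior mean of $x_i$ and $F_i$ its CDF. We call $F_i$ \textit{feasible} if some signal generates it, and we identify an information structure with a feasible profile $F=(F_i)_{i\in N}$. Pandora is risk neutral, opens boxes one at a time, and must choose one of the boxes she has opened.

A \textit{search behavior} $v\in\mR^n$ lists the probability that each box is opened. Let $V(F)$ be the set of search behaviors of strategies that are optimal under $F$, including mixed and history-dependent ones. The feasible set is $V^*=\bigcup_F V(F)$. A profile $F$ is \textit{universal} if $V(F)=V^*$. A box with $v_i=0$ for all $v\in V^*$ can be deleted without affecting the others, so we suppose there is no such box.

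In the \textit{binary model}, $x_i\in\{0,1\}$ and $c_i<\lambda_i=\Pr(x_i=1)<1$ for all $i$. Up to a change of units, this is the model of \citet{SS}.

\subsection{Pandora's Rule}

The \textit{reservation value} $z_i$ solves $\mE(y_i-z_i)^+=c_i$. It lies between $\zl_i=\mu_i-c_i$, its value under no information, and $\zu_i$, its value under full information. A strategy is optimal if and only if it almost surely obeys the following rule \citep{W}.\footnote{For necessity, recall from \citet{KWW} that the payoff is at most $\mE\max_i\min\{y_i,z_i\}$. Equality holds exactly when Pandora almost surely chooses a maximizer of $\min\{y_i,z_i\}$ and chooses any opened box with $y_i>z_i$. Since $\Pr(y_i>z_i)>0$ for each $i$, a departure from the rule violates one of these requirements with positive probability.} Open boxes in nonincreasing order of $z_i$. Continue if the best observed $y_i$ is below the highest remaining reservation value, and stop if it is above. On stopping, choose the best observed box. Ties may be broken in any way.

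Put $\zl=\max_i\zl_i$ and $\zu=\min_i\zu_i$. Assumption 1 of \citet{SS} is $\zu\ge\zl$, and we do not impose it. A box with $\zl_i=\zl$ is a \textit{leader}. We fix a leader $\ell$ and call all other boxes \textit{followers}.

\section{Feasible Search Behaviors}\label{sec:main}

We first construct the candidate for a universal profile. Write $x_i$ as a nonincreasing function of a rank $\omega_i$ that is uniform on $[0,1]$, splitting atoms at random. Let $Q_i(s)=\mE[x_i;\,\omega_i\le s]$, where $\mE[X;A]$ means $\mE[X\mathbf 1_A]$. The function $Q_i$ is continuous and concave. For any signal and any event $A$ determined by it,
\begin{equation}\label{eq:Q}
\mE[y_i;A]=\mE[x_i;A]\le Q_i(\Pr(A)).
\end{equation}
For $z\le\zu_i$, define the interval
\begin{equation}\label{eq:ab}
[a_i(z),b_i(z)]=\bigl\{s\in[0,1]:\ Q_i(s)-zs\ge\max\{c_i,\mu_i-z\}\bigr\}.
\end{equation}
Let $F_i^z$ be generated by the signal that reports whether $\omega_i\le a_i(z)$, $a_i(z)<\omega_i\le b_i(z)$, or $\omega_i>b_i(z)$. By Lemma \ref{lem:one}, these high, middle and low signals have posterior means above, equal to and below $z$.

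\begin{definition}
Let $z^*=\min\{\zl,\ \max_{j\ne\ell}\zu_j\}$. The \textit{overlap condition} holds if $\zu_i\ge z^*$ for all $i$.
\end{definition}

Overlap means that either $\zu\ge\zl$, in which case $z^*=\zl$, or all followers have the same full-information reservation value $z^*<\zl$. Under overlap, put $F^*=(F_i^{z^*})_{i\in N}$ and
\[
a_i=a_i(z^*),\quad b_i=b_i(z^*),\quad p_i=1-a_i,\quad q_i=1-b_i,\quad f(S)=1-\prod_{i\in S}p_i .
\]
Let $P$ be the set of vectors $v$ that satisfy, for every $S\subseteq N$,
\begin{align}
\sum_{i\in S}a_iv_i&\le f(S),\label{eq:U}\\
\sum_{i\in S}b_iv_i&\ge\prod_{j\notin S}q_j,\label{eq:L}
\end{align}
and also $v_\ell=1$ if $z^*<\zl$. For an order $\pi$ of the boxes and $1\le k\le n$, define $v^{\pi,k}$ by
\[
v^{\pi,k}_{\pi(j)}=\prod_{h<j}p_{\pi(h)}\quad(j\le k),\qquad
v^{\pi,k}_{\pi(j)}=\prod_{h<j}q_{\pi(h)}\quad(j>k).
\]
Every order is \textit{admissible} if $z^*=\zl$. If $z^*<\zl$, the admissible orders are those that start with $\ell$.

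The second condition concerns the boxes whose reservation values can fall below $z^*$, namely $J=\{j:\zl_j<z^*\}$. Using left and right derivatives, let
\[
D_j=Q_j'(a_j-)-z^*\quad(j\in J),\qquad D_\ell=Q_\ell'(a_\ell+)-z^*.
\]
For a continuous prior on an interval, $z^*+D_i$ is the reward cutoff above which box $i$ sends its high signal. Label $J=\{1,\dots,m\}$ so that $D_1\le\dots\le D_m$. Call a box \textit{safe} if $x_i\ge z^*$ almost surely. If no box is safe, then $D_\ell$ is well defined and positive (Lemma \ref{lem:tangent}).

\begin{definition}
Suppose overlap holds. The \textit{cutoff condition} holds if $m\le1$, or some box is safe, or $D_1>0$ and
\begin{equation}\label{eq:C}
\Gamma:=\sum_{j=1}^m\frac{a_j}{D_j}\Bigl(\prod_{i=1}^{j-1}p_i\Bigr)\Bigl(1-\prod_{k=j+1}^mp_k\Bigr)\ \le\ \frac{f(J)}{D_\ell}.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
Let the priors and costs be arbitrary.
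\begin{enumerate}
\item[(i)] If some profile is universal, then overlap holds and $F^*$ is universal. In that case $V^*$ is the polytope $P$, whose vertices are the points $v^{\pi,k}$ with $\pi$ admissible. Pandora's payoff under $F^*$ is $\zl$, the lowest over all feasible profiles.
\item[(ii)] The overlap and cutoff conditions together imply that $F^*$ is universal. If the leader is unique, they are also necessary for a universal profile to exist.
\item[(iii)] If $\zu\ge\zl$, then $V^*$ is convex if and only if $F^*$ is universal.
\end{enumerate}
\end{theorem}

For any given priors, the leader is unique for all cost vectors outside finitely many hyperplanes. In the binary model with $\zu\ge\zl$, all the $D_i$ equal $1-\zl$, and \eqref{eq:C} holds automatically. Theorem \ref{thm:main} then reduces to Theorem 1 of \citet{SS}.

To interpret \eqref{eq:C}, lower the reservation value of each follower from $z^*$ to $z^*-\xi$. A follower that is less attractive can send its high signal less often, by about $\xi a_j/D_j$, and this prolongs search. However, Pandora now moves past the leader only after worse news about it. The probability of such news falls by about $\xi p_\ell/D_\ell$. The two sides of \eqref{eq:C} are proportional to the resulting gain and loss in $\sum_ia_iv_i$.

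For example, let all rewards be uniform on $[0,1]$. Give one box the cost $0.1$ and $m$ boxes the cost $0.16$. Then $\zu>\zl=0.4$, $a_j=0.4$, $D_j=0.2$ and $D_\ell=0.4$. Inequality \eqref{eq:C} becomes $1-0.6^m\le0.8\,m\,0.6^{m-1}$. So $V^*$ is the polytope $P$ for $m\le3$, and it is not convex for $m\ge4$.

The proof has three steps. We first show that $V(F^*)=P$ and that only the upper inequalities \eqref{eq:U} can be violated by other profiles. We then replace each $Q_i$ by its tangent at $a_i$. This bounds any profile by an average of perturbations of the kind just described, with $\xi$ not necessarily small. Finally, a recursion shows that the gain from each such perturbation is at most its first-order approximation.

\subsection{Comparative Statics}

The next result lists cases in which the conditions can be verified directly.

\begin{proposition}\label{prop:suff}
The profile $F^*$ is universal in each of the following cases.
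\begin{enumerate}
\item[(a)] $n=2$, or $\mu_i-c_i$ is the same for all boxes.
\item[(b)] Overlap holds, all rewards are at most $\overline x$, and $\Pr(x_j=\overline x)\ge c_j/(\overline x-z^*)$ for all $j\in J$.
\item[(c)] Rewards are bounded, each exceeds $\max_i\mu_i$ with positive probability, and all costs are below a positive constant that depends only on the priors.
\end{enumerate}
\end{proposition}

The second half of (a) also follows from Theorem 2 of \citet{SS}. Case (b) shows which feature of the binary model matters: a common top reward with enough probability. The rest of each prior is irrelevant. In large markets, the criterion becomes a comparison of cutoffs.

\begin{proposition}\label{prop:large}
Suppose overlap holds, the leader is unique, and no box is safe. A universal profile exists in every market obtained by adding independent copies of followers if and only if $D_j\ge D_\ell$ for all followers $j$.
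\end{proposition}

Suppose the boxes share an atomless prior, one box is strictly cheapest, and $\zu\ge\zl$. Then $a_j>a_\ell$ and the common $Q_i$ is strictly concave, so $D_j<D_\ell$. With enough copies of any follower, $V^*$ is not convex.

\subsection{Information Design}

If $F^*$ is universal, it is optimal for every designer whose objective depends only on $v$ and who can select among Pandora's optimal strategies. If overlap holds but $F^*$ is not universal, a platform that earns $a_i$ per visit to box $i$ does strictly better with another profile (Lemma \ref{lem:always}). For a designer who wants to shorten search, no condition is needed. Let $F^\circ$ use $F_i^{\zl}$ for the boxes with $\zu_i\ge\zl$ and give no information about the others.

\begin{proposition}\label{prop:min}
For arbitrary priors and costs, every $v\in V^*$ satisfies $v\ge v'$ coordinatewise for some $v'\in V(F^\circ)$. Hence $F^\circ$ is optimal for every nonincreasing objective.
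\end{proposition}

\section{Extensions}\label{sec:ext}

We now study the binary model without assuming $\zu\ge\zl$. Here the answer is complete whether or not leaders tie.

\begin{theorem}\label{thm:binary}
In the binary model, the following are equivalent.
\begin{enumerate}
\item[(i)] A universal profile exists.
\item[(ii)] $V^*$ is a polytope.
\item[(iii)] $V^*$ is convex.
\item[(iv)] Either $\zu\ge\zl$, or $c_j/\lambda_j$ is the same for all followers $j$.
\end{enumerate}
\end{theorem}

A nonconvex set could still have a simple convex hull, which would suffice for linear objectives. On $P$, for instance, a linear function is maximized by sorting the boxes. The last result shows that no comparable procedure exists in general, unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm:hard}
Given a binary model with rational parameters, rational weights $r\ge0$ and a rational number $R$, it is NP-hard to decide whether some $v\in V^*$ has $r\cdot v\ge R$. This remains true for markets that satisfy $\zu\ge\zl$ after one box is removed.
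\end{theorem}

In the construction, the designer cares greatly about a box that must be opened last. Reaching it as often as possible fixes the reservation values of all other boxes. Moving any of them forward in the order has a price, and choosing which ones to move encodes \textsc{Partition}.

\section{Conclusion}\label{sec:conc}

Whether one information structure can account for all search behavior depends on the ranges of reservation values and on the cutoffs of a particular three-signal structure. With a unique leader, this gives an exact test for arbitrary priors. In the binary model it gives the exact range of the theorem of \citet{SS}, beyond which convexity fails and linear design is NP-hard. An exact closed-form test for tied leaders with general priors remains open, as does the approximability of the design problem.

\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

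We begin with a single box.

\begin{lemma}\label{lem:one}
Let $z\le\zu_i$ and $\kappa=\max\{c_i,\mu_i-z\}$.
\begin{enumerate}
\item[(a)] The interval \eqref{eq:ab} is nonempty, $a_i(z)>0$, and $Q_i(s)-zs=\kappa$ at both endpoints. We have $b_i(z)=1$ if and only if $z\le\zl_i$. The function $a_i(\cdot)$ is strictly increasing on $[\zl_i,\zu_i]$.
\item[(b)] If $F_i$ is feasible and $z_i\ge z$, then $F_i(z)\le1-a_i(z)$ and $F_i(z-)\ge1-b_i(z)$.
\item[(c)] $F_i^z$ attains both bounds in (b). Its reservation value is $z$ if $z\ge\zl_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $Q_i(s)-zs$ is continuous and concave. It equals $0$ at $s=0$ and $\mu_i-z\le\kappa$ at $s=1$, and its maximum is $\mE(x_i-z)^+\ge\kappa$. This gives (a), except for monotonicity. On $[\zl_i,\zu_i]$ we have $\kappa=c_i$, so the intervals shrink as $z$ rises. The increase in $a_i(z)$ is strict because $a=a_i(z)$ determines $z=(Q_i(a)-c_i)/a$.

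For (b), let $A$ be $\{y_i>z\}$ or $\{y_i\ge z\}$. Then $\kappa\le\mE(y_i-z)^+=\mE[y_i-z;A]$, so \eqref{eq:Q} places $\Pr(A)$ in the interval.

For (c), the high, middle and low signals contribute $\kappa$, $0$ and $\mu_i-z-\kappa$ to $\mE[y_i-z]$. The last number is negative whenever $b_i(z)<1$. So the posterior means are above, equal to and below $z$, and $\mE(y_i-z)^+=\kappa$.
\end{proof}

Next we describe $V(F)$ for any profile. An order $\prec$ of the boxes is \textit{consistent} if reservation values are nonincreasing along it.

\begin{lemma}\label{lem:fixed}
Fix $F$. For each value $z$ taken by a reservation value, let $C=\{i:z_i=z\}$ and $B=\{j:z_j>z\}$, and write $\hat p_j=F_j(z)$ and $\hat q_j=F_j(z-)$. Then $v\in V(F)$ if and only if, for all such $z$ and all $S\subseteq C$,
\begin{align}
\sum_{i\in S}(1-\hat p_i)v_i&\le\Bigl(\prod_{j\in B}\hat p_j\Bigr)\Bigl(1-\prod_{i\in S}\hat p_i\Bigr),\label{eq:fu}\\
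\sum_{i\in S}(1-\hat q_i)v_i&\ge\Bigl(\prod_{j\in B\cup(C\setminus S)}\hat q_j\Bigr)\Bigl(1-\prod_{i\in S}\hat q_i\Bigr).\label{eq:fl}
\end{align}
For $r\ge0$, the maximum of $r\cdot v$ over $V(F)$ is attained, for some consistent order, at
\begin{equation}\label{eq:order}
v_k=\prod_{j\prec k}F_j(z_k).
\end{equation}
\end{lemma}

\begin{proof}
The event that $i$ is opened is independent of $y_i$. So the left side of \eqref{eq:fu} is the expected number of opened boxes in $S$ with $y_i>z$. There is at most one such box. If there is one, then $y_j\le z$ for all $j\in B$, and $y_i>z$ for some $i\in S$. This proves \eqref{eq:fu}. Now suppose $y_j<z$ on $B\cup(C\setminus S)$ and $y_i\ge z$ for some $i\in S$. Then Pandora cannot stop before opening a box of $S$ with $y_i\ge z$. This proves \eqref{eq:fl}.

Conversely, take any $r\in\mR^n$, and note that $\hat q_i\le\hat p_i<1$ on $C$. Within each class $C$, list first the boxes with $r_i\ge0$, by decreasing $r_i/(1-\hat p_i)$. Then list the others by increasing $|r_i|/(1-\hat q_i)$. Let Pandora open a box $k$ with $r_k\ge0$ exactly when all earlier values are at most $z_k$, and a box with $r_k<0$ exactly when all earlier values are below $z_k$. These events are nested along the order, and the strategy obeys Pandora's rule.

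By telescoping, this strategy makes \eqref{eq:fu} tight on each initial segment of the first list and \eqref{eq:fl} tight on each final segment of the second. By summation by parts, $r$ is a nonnegative combination of the outward normals of these tight constraints. So the strategy maximizes $r\cdot v$ over the polyhedron defined by \eqref{eq:fu} and \eqref{eq:fl}. Only finitely many such strategies arise as $r$ varies, so the polyhedron is the convex hull of their behaviors. Since $V(F)$ is convex, it contains the polyhedron. For $r\ge0$, the strategy gives \eqref{eq:order}.
\end{proof}

\begin{lemma}\label{lem:P}
Under overlap, $V(F^*)=P$, and its vertices are the points $v^{\pi,k}$ with $\pi$ admissible. Pandora's payoff under $F^*$ is $\zl$, and no profile gives her less.
\end{lemma}

\begin{proof}
Note that $q_\ell=0$. If $z^*=\zl$, all boxes have reservation value $z^*$, and \eqref{eq:fu} and \eqref{eq:fl} are \eqref{eq:U} and \eqref{eq:L}. If $z^*<\zl$, the leader forms the first class and the followers form the second. The constraints become $v_\ell=1$, $v\ge0$, and $\sum_{j\in S}a_jv_j\le p_\ell f(S)$ for sets $S$ of followers. These again define $P$.

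The strategies in the proof of Lemma \ref{lem:fixed} give exactly the points $v^{\pi,k}$. For each such point, choose $r$ with nonzero entries and strictly ordered ratios. All multipliers are then positive, and the tight constraints form a triangular system. So the point is the unique maximizer of $r\cdot v$, hence a vertex.

Opening the leader and stopping yields $\zl$ under every profile. It is optimal under $F^*$, because $y_\ell\ge z^*$ and the followers have reservation value $z^*$.
\end{proof}

The next lemma collects the bounds that need no condition on cutoffs.

\begin{lemma}\label{lem:always}
Let $F$ be feasible and $v\in V(F)$.
\begin{enumerate}
\item[(a)] Let $H=\{i:\zu_i\ge\zl\}$. For all $S\subseteq H$, we have $\sum_{i\in S}b_i(\zl)v_i\ge\prod_{j\in H\setminus S}(1-b_j(\zl))$.
\item[(b)] Under overlap, $v$ satisfies all constraints of $P$ except possibly \eqref{eq:U}.
\item[(c)] Under overlap, \eqref{eq:U} holds for $S$ if each box in $S$ either has $z_i\ge z^*$ or is never opened under $F$.
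\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $A_\ell$ be the sure event. For $i\ne\ell$, let $A_i=\{y_i\ge\zl\}$ if $z_i\ge\zl$, and $A_i=\emptyset$ otherwise. By Lemma \ref{lem:one}, $\Pr(A_i)\le b_i(\zl)$ on $H$, and $A_i$ is empty outside $H$. If Pandora stops without opening $\ell$, she holds a box with $y_i\ge z_\ell\ge\zl$ and $z_i\ge z_\ell$. So $A_i$ always occurs for some opened box $i$. When no $A_j$ with $j\in H\setminus S$ occurs, that box is in $S$. Taking expectations gives the inequality.

(b) If $z^*=\zl$, use (a). Otherwise $z_\ell>z_j$ for all followers, so $v_\ell=1$, and \eqref{eq:L} follows from $v\ge0$.

(c) It suffices to consider points \eqref{eq:order}. Let $j\prec k$ and $z_k\ge z^*$. If $z^*=\zl$, Lemma \ref{lem:one} gives $F_j(z_k)\le1-a_j(z_k)\le p_j$. If $z^*<\zl$, then $k$ is a follower, so $z_k=z^*$ and again $F_j(z_k)\le p_j$. Hence the left side of \eqref{eq:U} is at most $\sum_{k\in S}a_k\prod_{j\in S,\,j\prec k}p_j=f(S)$.
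\end{proof}

We turn to the tangent bounds. Put $\psi_i(s)=Q_i(s)-z^*s$. By Lemma \ref{lem:one}, $\psi_j(a_j)=c_j$ for $j\in J$ and $\psi_\ell(a_\ell)=\mu_\ell-z^*$. Each $\psi_i$ is concave and lies below $\psi_i(a_i)$ on $[0,a_i)$. It is therefore strictly increasing on $[0,a_i]$, and $D_j\ge0$. For $j\in J$ and $\xi>0$, define
\[
\tilde p_j(\xi)=1-\frac{a_jD_j}{D_j+\xi},
\]
which is nondecreasing in $\xi$ and at least $p_j$.

\begin{lemma}\label{lem:tangent}
Suppose overlap holds and no box is safe. Then $p_i>0$ for all $i$, and $D_\ell>0$. Under any feasible profile:
\begin{enumerate}
\item[(a)] if $z_j<z^*$, then $F_j(z_j)\le\tilde p_j(z^*-z_j)$;
\item[(b)] the random variable $X=z^*-y_\ell$ satisfies $\mE[1+X/D_\ell;\,X>0]\le p_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $i$ is not safe, $\max\psi_i=\mE(x_i-z^*)^+>\mu_i-z^*=\psi_i(1)$. So $\psi_i$ is not increasing on $[0,1]$, and $a_i<1$. For the leader we get $\max\psi_\ell>\psi_\ell(a_\ell)$. The maximum lies to the right of $a_\ell$, so $D_\ell>0$.

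(a) Let $\xi=z^*-z_j$ and $s=\Pr(y_j>z_j)$. By \eqref{eq:Q} and concavity,
\[
c_j\le\psi_j(s)+\xi s\le c_j+D_j(s-a_j)+\xi s .
\]
Thus $s\ge a_jD_j/(D_j+\xi)$.

(b) Let $t=\Pr(X>0)$. By \eqref{eq:Q} and concavity,
\[
\mu_\ell-z^*+\mE[X;X>0]=\mE[y_\ell-z^*;X\le0]\le\psi_\ell(1-t)\le\mu_\ell-z^*+D_\ell(p_\ell-t).
\]
Rearranging gives the claim.
\end{proof}

The following lemma passes from the first-order inequality \eqref{eq:C} to perturbations of any size.

\begin{lemma}\label{lem:key}
Suppose the overlap and cutoff conditions hold and no box is safe. For every $S\subseteq J$, every order $\prec$ on $S$, and every $\xi>0$,
\begin{equation}\label{eq:key}
\sum_{k\in S}a_k\prod_{j\in S,\,j\prec k}\tilde p_j(\xi)\le\Bigl(1+\frac{\xi}{D_\ell}\Bigr)f(S).
\end{equation}
\end{lemma}

\begin{proof}
This is trivial if $m\le1$, so let $D_1>0$ and assume \eqref{eq:C}. Write $\tilde p_j=\tilde p_j(\xi)$ and $e_j=\xi/D_j$. Then $a_j=(1+e_j)(1-\tilde p_j)$ and $e_1\ge\dots\ge e_m$.

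First let $S=J$. An interchange of adjacent boxes shows that the left side of \eqref{eq:key} is largest when $a_j/(1-\tilde p_j)$ is nonincreasing, that is, in the order $1,\dots,m$. Set $R_{m+1}=f_{m+1}=0$, and define
\[
R_k=a_k+\tilde p_kR_{k+1},\qquad f_k=a_k+p_kf_{k+1}=1-\prod_{j\ge k}p_j .
\]
We must bound $R_1$. The ordering of the $e_j$ gives
\[
R_{k+1}=\sum_{j>k}(1+e_j)(1-\tilde p_j)\prod_{k<i<j}\tilde p_i\le(1+e_k)\Bigl(1-\prod_{j>k}\tilde p_j\Bigr)\le(1+e_k)f_{k+1}.
\]
Since $\tilde p_k=p_k+a_ke_k/(1+e_k)$, it follows that
\[
R_k-f_k=p_k(R_{k+1}-f_{k+1})+\frac{a_ke_k}{1+e_k}R_{k+1}\le p_k(R_{k+1}-f_{k+1})+a_ke_kf_{k+1}.
\]
Iterating yields $R_1\le f(J)+\xi\Gamma$. Now \eqref{eq:C} gives \eqref{eq:key} for $S=J$ and every order.

Suppose \eqref{eq:key} fails for some ordered set, and take a smallest such set $S$, with last element $k$. Removing $k$ restores the inequality. Comparing the terms contributed by $k$ gives
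\[
\prod_{j\in S\setminus\{k\}}\tilde p_j>\Bigl(1+\frac{\xi}{D_\ell}\Bigr)\prod_{j\in S\setminus\{k\}}p_j .
\]
As $\tilde p_j\ge p_j$, each further box appended to $S$ adds at least as much to the left side of \eqref{eq:key} as to the right. So \eqref{eq:key} fails for $J$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Part (i).} Let $F$ be universal, and choose a follower $j$ with $\zu_j\ge z^*$. Consider the profile that uses $F_\ell^{z^*}$ and $F_j^{z^*}$ and gives no information about other boxes. It induces a behavior with $v_\ell=1$ and $v_j=1-a_\ell(z^*)$, so $F$ induces this behavior too. The first box opened ends the search with positive probability. Hence $v_\ell=1$ means that $\ell$ is opened first. Under $F$ we therefore have
\[
z_\ell\ge z_j\quad\text{and}\quad F_\ell(z_j)\ge1-a_\ell(z^*).
\]
We claim that $z_j\le z^*$. This is clear if $z^*<\zl$. If $z^*=\zl$, a behavior with $v_j=1$ is also feasible, so $z_j=z_\ell$. Lemma \ref{lem:one}(b) then gives $a_\ell(z_\ell)\le a_\ell(z^*)$, and strict monotonicity gives $z_\ell=z^*$.

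The claim and Lemma \ref{lem:one}(b) imply $\Pr(y_\ell>z^*)=a_\ell(z^*)$. By \eqref{eq:Q} and Lemma \ref{lem:one}(a), $\mE(y_\ell-z^*)^+\le\mu_\ell-z^*$. Thus $y_\ell\ge z^*$ almost surely, and no box with $z_k<z^*$ is opened under $F$. But $F$ is universal, so every box can be opened under it. Hence $z_k\ge z^*$ for all $k$, which implies overlap. Lemma \ref{lem:always} gives $V^*=V(F)\subseteq P$, and Lemma \ref{lem:P} gives the remaining statements.

\medskip\noindent\textit{Part (ii), sufficiency.} By Lemmas \ref{lem:P} and \ref{lem:always}(b), we need only verify \eqref{eq:U} for every $F$ and $S$. Suppose first that some box $i$ is safe. Overlap gives $c_i\le\mE(x_i-z^*)^+=\mu_i-z^*$. So $z_i\ge z^*$ and $y_i\ge z^*$ under every profile. No box with $z_k<z^*$ is ever opened, and Lemma \ref{lem:always}(c) applies.

Now suppose no box is safe. It suffices to consider a point \eqref{eq:order}. Let $B=\{j:z_j\ge z^*\}$, which contains $\ell$, and let $A=S\setminus B\subseteq J$. Put $\xi_k=z^*-z_k$ and $X=z^*-y_\ell$. For $k\in A$, Lemmas \ref{lem:one}(b) and \ref{lem:tangent}(a) give
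\[
v_k\le\Bigl(\prod_{j\in B\setminus\{\ell\}}p_j\Bigr)\Pr(X\ge\xi_k)\prod_{j\in A,\,j\prec k}\tilde p_j(\xi_j).
\]
On the event $X\ge\xi_k$, we have $X>0$ and $\tilde p_j(\xi_j)\le\tilde p_j(X)$ for these $j$. Using Lemma \ref{lem:key} and then Lemma \ref{lem:tangent}(b),
\begin{align*}
\sum_{k\in A}a_kv_k&\le\Bigl(\prod_{j\in B\setminus\{\ell\}}p_j\Bigr)\mE\Bigl[\sum_{k\in A}a_k\prod_{j\in A,\,j\prec k}\tilde p_j(X);\,X>0\Bigr]\\
&\le\Bigl(\prod_{j\in B\setminus\{\ell\}}p_j\Bigr)f(A)\,\mE[1+X/D_\ell;\,X>0]\ \le\ f(A)\prod_{j\in B}p_j .
\end{align*}
Lemma \ref{lem:always}(c) gives $\sum_{k\in S\cap B}a_kv_k\le f(S\cap B)$. Adding the two bounds proves \eqref{eq:U}, because $f(S)=f(S\cap B)+f(A)\prod_{j\in S\cap B}p_j$.

\medskip\noindent\textit{Part (ii), necessity.} Let the leader be unique. By (i), we may assume that overlap holds and the cutoff condition fails, and we must find a feasible point outside $P$. In this case $m\ge2$ and no box is safe.

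Every follower belongs to $J$. If $z^*=\zl$, this follows from uniqueness of the leader. Otherwise, a follower outside $J$ would have $\zl_j=\zu_j=z^*$. Then $\mE(x_j-z^*)^+=\mE[x_j-z^*]$, and it would be safe.

Take $\xi>0$ so small that $z^*-\xi\ge\zl_j$ on $J$. Write $a_j(z^*-\xi)=a_j-\varepsilon_j$ for $j\in J$, and $a_\ell(z^*-\xi)=a_\ell+\varepsilon_\ell$. The endpoint equations in Lemma \ref{lem:one} read
\[
\psi_j(a_j)-\psi_j(a_j-\varepsilon_j)=\xi(a_j-\varepsilon_j),\qquad
\psi_\ell(a_\ell+\varepsilon_\ell)-\psi_\ell(a_\ell)=\xi(p_\ell-\varepsilon_\ell).
\]
Each $\psi_j$ is strictly increasing up to $a_j$. Since $D_\ell>0$, the function $\psi_\ell$ is strictly increasing up to a point beyond $a_\ell$, and $a_\ell+\varepsilon_\ell$ is the smallest solution of its equation. So all the $\varepsilon_i$ are positive and tend to zero with $\xi$. Consequently $\varepsilon_j/\xi\to a_j/D_j\in(0,\infty]$ and $\varepsilon_\ell/\xi\to p_\ell/D_\ell$.

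Under the profile $(F_i^{z^*-\xi})_{i\in N}$, let Pandora open $\ell,1,\dots,m$ and continue when indifferent. Put $\gamma_j=(\prod_{i=1}^{j-1}p_i)(1-\prod_{k=j+1}^mp_k)$. Expanding the products and dropping nonnegative terms of higher order,
\begin{align*}
\sum_{i\in N}a_iv_i-f(N)&=(p_\ell-\varepsilon_\ell)\sum_{k=1}^ma_k\prod_{j=1}^{k-1}(p_j+\varepsilon_j)-p_\ell f(J)\\
&\ge(p_\ell-\varepsilon_\ell)\sum_{j=1}^m\gamma_j\varepsilon_j-\varepsilon_\ell f(J).
\end{align*}
Divide by $\xi$ and let $\xi\to0$. If $D_1>0$, the last expression tends to $p_\ell(\Gamma-f(J)/D_\ell)>0$. If $D_1=0$, it tends to $+\infty$, since $\gamma_1>0$. In both cases $v\notin P$ for small $\xi$.

\medskip\noindent\textit{Part (iii).} If $F^*$ is universal, then $V^*=P$ is convex. Otherwise some $v\in V^*$ violates \eqref{eq:U} for some $S$. By (ii), no box is safe, so $0<p_i<1$ for all $i$. Under $F^*$, let Pandora open the boxes of $S\setminus\{\ell\}$, then $\ell$, then the rest, continuing when indifferent. The resulting $v'$ satisfies \eqref{eq:U} for $S$ with equality, and $v'_j>v'_\ell$ for all $j\in S\setminus\{\ell\}$.

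For small $\varepsilon>0$, the point $(1-\varepsilon)v'+\varepsilon v$ keeps these strict inequalities and violates \eqref{eq:U} for $S$. A profile inducing it would need $z_j\ge z_\ell\ge\zl$ for all $j\in S$. This contradicts Lemma \ref{lem:always}(c), so $V^*$ is not convex.
\end{proof}

\section{Proofs of Propositions \ref{prop:suff}, \ref{prop:large} and \ref{prop:min}}

Since $\sum_{j=1}^ma_j\prod_{i=1}^{j-1}p_i=f(J)$, the definition of $\Gamma$ gives, when $D_1>0$,
\begin{equation}\label{eq:two}
\Gamma\le\frac{f(J)}{D_1}\qquad\text{and}\qquad\Gamma\le f(J)\sum_{j\in J}\frac{a_j}{D_j}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:suff}]
We verify the conditions of Theorem \ref{thm:main}(ii). In (a), overlap holds and $m\le1$. In the other cases, we check \eqref{eq:C} when no box is safe.

In (b), $Q_j(s)=\overline xs$ up to $s=c_j/(\overline x-z^*)$. So this value is $a_j$, and $D_j=\overline x-z^*\ge D_\ell$. The first bound in \eqref{eq:two} applies.

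In (c), let $\overline\mu=\max_i\mu_i$ and let $\overline x$ bound all rewards. Choose $\delta,s_0>0$ with $\Pr(x_i\ge\overline\mu+\delta)\ge s_0$ for all $i$. Suppose all costs are at most $\overline c\le\delta s_0$. Then $Q_i(s)-\zl s$ has slope at least $\delta$ on $[0,s_0]$. It follows that $\zu\ge\zl$, and that $a_j\le\overline c/\delta$ and $D_j\ge\delta$ on $J$. Also $D_\ell\le\overline x-\overline\mu+\overline c$. By the second bound in \eqref{eq:two}, inequality \eqref{eq:C} holds once $n\overline c\,(\overline x-\overline\mu+\overline c)\le\delta^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
As shown above, all followers are in $J$. Adding copies of them changes neither $z^*$ nor any $D_i$. If $D_1\ge D_\ell$, use \eqref{eq:two}. Conversely, suppose a universal profile exists for any number of copies of $j$. Then the cutoff condition holds in each of these markets, so $D_j>0$. Apply \eqref{eq:key} to the set of copies and let their number tend to infinity. We obtain $1+\xi/D_j=a_j/(1-\tilde p_j(\xi))\le1+\xi/D_\ell$.
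\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:min}]
Under $F^\circ$, the boxes in $H=\{i:\zu_i\ge\zl\}$ have reservation value $\zl$, and the others are never opened. Take $r$ with positive entries. By the proof of Lemma \ref{lem:fixed}, the minimum of $r\cdot v'$ over $V(F^\circ)$ is certified by a nonnegative combination of the inequalities \eqref{eq:fl} for the class $H$. By Lemma \ref{lem:always}(a), every $v\in V^*$ satisfies these inequalities, and $v\ge0$. Hence $r\cdot v\ge\min_{v'\in V(F^\circ)}r\cdot v'$. By continuity this holds for all $r\ge0$. Separation now gives $v\in V(F^\circ)+\mR^n_+$.
\end{proof}

\section{Proof of Theorem \ref{thm:binary}}\label{app:binary}

In the binary model it is convenient to use the \textit{loss} $u_i=1-y_i$ and the \textit{level} $\theta_i=1-z_i$. The feasible distributions of $u_i$ are those on $[0,1]$ with mean $\nu_i=1-\lambda_i$. Levels range from $\alpha_i=c_i/\lambda_i$ to $\beta_i=\nu_i+c_i<1$, and boxes are opened in increasing order of level. Let $G_i(t)=\Pr(u_i\ge t)$. Pandora's rule and the equation $c_i=\mE(\theta_i-u_i)^+$ give
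\begin{equation}\label{eq:basic}
v_k\le\prod_{i:\,\theta_i<\theta_k}G_i(\theta_k),\qquad G_i(\theta_i)\le1-c_i/\theta_i .
\end{equation}

Fix $T<1$. For a box with $\beta_i<T$, define
\[
\sigma_i=\frac{\nu_i}{T},\qquad\tau_i=\frac{c_i}{1-\sigma_i},\qquad o_i=\frac{1-\sigma_i}{\sigma_i}.
\]
Then $\beta_i=\sigma_iT+(1-\sigma_i)\tau_i$, so $\tau_i<\beta_i$. Since $\mE(u_i-\theta_i)^+=\beta_i-\theta_i$, we have $G_i(T)\le(\beta_i-\theta_i)/(T-\theta_i)$. We also have $G_i(T)\le1-c_i/\theta_i$. These two bounds can be written together as
\begin{equation}\label{eq:Delta}
G_i(T)\le\sigma_i(1-o_i\Delta_i),\qquad
\Delta_i=\max\Bigl\{\frac{\tau_i-\theta_i}{\theta_i},\ \frac{\theta_i-\tau_i}{T-\theta_i}\Bigr\}\ge|\theta_i-\tau_i|.
\end{equation}
For $g\in[\nu_i,\sigma_i]$, the \textit{$g$-pooling} of box $i$ has loss $\nu_i/g\in[T,1]$ with probability $g$, and loss $0$ otherwise. Its level is $c_i/(1-g)$, which equals $\tau_i$ for $g=\sigma_i$.

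\begin{proof}[Proof of Theorem \ref{thm:binary}]
Condition (iv) is the overlap condition, and it implies $\lambda_j\ge c_j/(1-z^*)$ for all $j$. So (iv) implies (i) by Proposition \ref{prop:suff}(b). Theorem \ref{thm:main} shows that (i) implies (ii), and clearly (ii) implies (iii). It remains to show that $V^*$ is not convex when overlap fails.

Put $\theta^*=1-z^*$. Let $k$ have the smallest $\alpha_k$ among those exceeding $\theta^*$, and set $T=\alpha_k<1$. Let $M=\{i:\beta_i<T\}$, which contains $\ell$, and let $\Sigma=\prod_{i\in M}\sigma_i$. The \textit{base profile} uses the $\sigma_i$-pooling on $M$, full information for $k$, and no information elsewhere. Under it, $k$ can be opened right after the boxes of $M$, with probability $\Sigma$.

\medskip\noindent\textit{Case 1: $z^*=\zl$.} Let $C$ be the set of boxes in $M$ with the smallest $\tau_i$. Suppose a profile induces $v_k\ge\rho\Sigma$, where $\rho\in(T,1)$ is close to $1$. By \eqref{eq:basic} and \eqref{eq:Delta}, $o_i|\theta_i-\tau_i|\le1-\rho$ on $M$. Moreover, a box $i\notin M$ with level below $T$ would give $v_k\le(1-c_i)\Sigma<\rho\Sigma$. We can therefore fix $\rho$ so that $v_k\ge\rho\Sigma$ forces the boxes of $C$ to have strictly lower levels than all others.

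Suppose $C=\{i\}$. Then $v_k\ge\rho\Sigma$ forces $v_i=1$. Since $z^*=\zl$, at least two different boxes can be opened first, so some feasible behavior has $v_i<1$. Mix it, with weight $1-\rho$, with a behavior that has $v_k=\Sigma$. The mixture is infeasible.

Suppose instead that $C$ contains two boxes, called $1$ and $2$. Change the base profile by giving box $1$ the $\rho\sigma_1$-pooling. Box $1$ is then opened first, followed by the rest of $C$ in some order $\prec$. We obtain a behavior $v^1$ with $v^1_k=\rho\Sigma$, $v^1_1=1$, and $v^1_i=\rho\prod_{j\prec i}\sigma_j$ for $i\in C\setminus\{1\}$. Define $v^2$ symmetrically.

Suppose some profile induces $v=(v^1+v^2)/2$, and put $g_i=G_i(T)$. Then $g_i\le\sigma_i$ on $M$, and $\prod_{i\in C}(g_i/\sigma_i)\ge\rho$. The boxes of $C$ come first. So if any of them has loss below $T$, Pandora opens one such box. Hence
\begin{equation}\label{eq:mid}
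\sum_{i\in C}(1-g_i)v_i\ge1-\prod_{i\in C}g_i .
\end{equation}
On the other hand, $v^1_i\le\prod_{j\prec i}g_j$ for all $i\in C$. By telescoping, $v^1$ satisfies the reverse of \eqref{eq:mid}. The second box in the order shows that equality requires $g_1=\rho\sigma_1$. Likewise $v^2$ satisfies the reverse inequality, with equality only if $g_2=\rho\sigma_2$. Thus \eqref{eq:mid} forces $\prod_{i\in C}(g_i/\sigma_i)\le\rho^2$, a contradiction.

\medskip\noindent\textit{Case 2: $z^*<\zl$.} The leader is always opened first, and all followers have $\alpha_i\ge\theta^*$. By the choice of $T$, followers in $M$ have $\alpha_i=\theta^*$. We select a follower $j$ and a number $\sigma$ as follows.
\begin{itemize}
\item If $M\ne\{\ell\}$, let $j$ minimize $\tau_j$ over $M\setminus\{\ell\}$, and put $\sigma=\sigma_j$.
\item If $M=\{\ell\}$, take any follower with $\alpha_j=\theta^*$. Give it $F_j^{1-T}$ in the base profile, and put $\sigma=G_j(T)=1-c_j/T$.
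\end{itemize}
In both cases $\sigma>\nu_j=1-c_j/\theta^*$. Opening $j$ second gives a feasible $v'$ with $v'_j=\sigma_\ell$ and $v'_k=\sigma_\ell\sigma\Sigma'$, where $\Sigma'=\prod_{i\in M\setminus\{\ell,j\}}\sigma_i$. Letting $u_\ell\in\{0,\theta^*\}$ and revealing $j$ fully gives a feasible $v''$ with $v''_j=\nu_\ell/\theta^*$ and $v''_k=0$.

Suppose a profile induces $v=\varepsilon v'+(1-\varepsilon)v''$. Since $v_j\le G_\ell(\theta_j)\le\nu_\ell/\theta_j$, we have $\theta^*\le\theta_j\le\nu_\ell/v_j$. The upper bound tends to $\theta^*$ as $\varepsilon\to0$. So for small $\varepsilon$ we have $\theta_j<T$ and $G_j(T)\le1-c_j/\theta_j<\sigma$. Next,
\[
\nu_\ell=\int_0^1G_\ell(t)\,dt\ge\theta^*v_j+(T-\theta^*)G_\ell(T).
\]
Substituting the value of $v_j$ gives $G_\ell(T)\le\varepsilon\sigma_\ell$. By \eqref{eq:basic}, $v_k\le G_\ell(T)G_j(T)\Sigma'<\varepsilon v'_k=v_k$, a contradiction.
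\end{proof}

\section{Proof of Theorem \ref{thm:hard}}

We use the notation of Appendix \ref{app:binary}, with $T=1/2$. In \textsc{Partition}, we are given positive integers $w_1,\dots,w_d$ with sum $W$, and asked whether some subset has sum $W/2$. This problem is NP-hard \citep{Ka}. Put $s_h=w_h/W$ and $s_A=\sum_{h\in A}s_h$. Let $\eta=\varepsilon W^{-4}$, where $\varepsilon>0$ is a sufficiently small absolute rational constant. All constants in $O(\cdot)$ are absolute, and we use $d\le W$.

\medskip\noindent\textit{The market.} Choose rationals $\kappa$ and $\sigma_1,\dots,\sigma_d$ of polynomial length within $\eta$ of $\frac34e^{-1/2}$ and $e^{-s_1},\dots,e^{-s_d}$. Then $o_h\ge s_h/2$ and $\sum_{h=1}^do_h\le2$. Set
\[
\sigma_0=\tau_0=\tfrac14,\qquad\tau_h=\tfrac14\bigl(1+\eta\kappa s_h/o_h\bigr)\le\tfrac38\quad(1\le h\le d).
\]
Boxes $h=0,\dots,d$ have $\nu_h=\sigma_h/2$ and $c_h=\tau_h(1-\sigma_h)$, so $\beta_h<T$ and $o_0=3$. A further box $k$ has $\lambda_k=1/2$ and $c_k=1/4$. Thus $\alpha_k=T$, and $k$ always comes last. With $\Sigma=\prod_{h=0}^d\sigma_h$, the weights are
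\[
r_0=0,\qquad r_h=1-\sigma_h\quad(1\le h\le d),\qquad r_k=1/(\eta\Sigma).
\]
Define $\varphi(s)=\frac34(e^{-s}+e^{-1/2}s)$ and $K=1/\eta+1-\Sigma$. We claim that
\begin{equation}\label{eq:claim}
\sup_{v\in V^*}r\cdot v=K-\min_{A\subseteq\{1,\dots,d\}}\varphi(s_A)+O(\eta W^2).
\end{equation}
Both bounds use the following identity. If $\prec$ is an order of $0,\dots,d$ in which $A$ is the set of boxes before $0$, then telescoping gives
\begin{equation}\label{eq:tele}
\sum_{h=1}^dr_h\prod_{j\prec h}\sigma_j=1-\Sigma-\tfrac34\prod_{h\in A}\sigma_h .
\end{equation}

\noindent\textit{Lower bound.} Fix $A$. Give each $h\in A$ the $\sigma_h(1-\eta\kappa s_h)$-pooling, whose level is exactly $1/4$. Give the other boxes in $\{0,\dots,d\}$ their $\sigma_h$-poolings, and reveal $k$ fully. Pandora can open $A$, then $0$, then the remaining boxes, continuing as long as all losses are positive. Then
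\[
r_kv_k=\eta^{-1}\prod_{h\in A}(1-\eta\kappa s_h)=1/\eta-\kappa s_A+O(\eta).
\]
With \eqref{eq:tele}, this gives $r\cdot v=K-\varphi(s_A)+O(\eta W)$. The construction also shows that all of $0,\dots,d$ can have level $1/4$. So they satisfy $\zu\ge\zl$ once $k$ is removed.

\medskip\noindent\textit{Upper bound.} Take any profile and a point \eqref{eq:order}, and let $A$ be the set of boxes before $0$. Put $Y=\sum_{h=0}^do_h\Delta_h$. By \eqref{eq:basic} and \eqref{eq:Delta}, $r_kv_k\le e^{-Y}/\eta$. The other weights sum to at most $2$. So if $Y>4\eta$, then $r\cdot v<1/\eta\le K-\varphi(0)$, which is consistent with \eqref{eq:claim}.

Let $Y\le4\eta$. Then $|\theta_h-\tau_h|=O(\eta W)$, and so $G_h(\theta_h)\le1-c_h/\theta_h=\sigma_h+O(\eta W)$. By \eqref{eq:tele},
\[
r\cdot v\le K-\tfrac34e^{-s_A}-Y/\eta+O(\eta W^2).
\]
It remains to bound $Y$ from below. Let $\delta=(\theta_0-1/4)^+$, so that $o_0\Delta_0\ge12\delta$. For $h\in A$ we have $\theta_h\le1/4+\delta$, and hence
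\[
\Delta_h\ge\frac{4\tau_h}{1+4\delta}-1\ge4\tau_h-1-16\tau_h\delta\ge\frac{\eta\kappa s_h}{o_h}-6\delta .
\]
As $\sum_{h\in A}o_h\le2$, we get $Y\ge\eta\kappa s_A$. Thus $r\cdot v\le K-\varphi(s_A)+O(\eta W^2)$, which proves \eqref{eq:claim}.

\medskip\noindent\textit{The threshold.} The function $\varphi$ is minimized at $1/2$, and $\varphi''\ge1/4$ on $[0,1]$. If a partition exists, the minimum in \eqref{eq:claim} is $\varphi(1/2)$. Otherwise $|s_A-1/2|\ge1/(2W)$ for all $A$, and the minimum is at least $\varphi(1/2)+1/(32W^2)$. The error term is $O(\varepsilon/W^2)$. Choose a rational $R$ within $\eta$ of $K-\varphi(1/2)-1/(64W^2)$. Then some $v\in V^*$ has $r\cdot v\ge R$ exactly when a partition exists. All the numbers can be computed in polynomial time. \qed

\end{document}
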